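\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{setspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The Geodetic Hull Number is Hard for Linear Extension Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce 3-SAT with $m$ clauses to the dimension of posets with only $m^{1/2+o(1)}$ elements. Consequently, the conjecture of Albenque and Knauer that the hull number of linear extension graphs is computable in polynomial time is false, unless 3-SAT can be solved in time $2^{m^{1/2+o(1)}}$.
\end{abstract}

{\small
\begin{tabular}{lp{11.5cm}}
\textbf{Keywords:} & Geodetic convexity; hull number; linear extension graph; poset dimension; boxicity
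\end{tabular}
}

\section{Introduction}

A set of vertices of a graph $G$ is {\it convex} if it contains all shortest paths between its members, and {\it concave} if its complement is convex. A {\it hull set} is a set that meets every nonempty concave set, and the {\it hull number} $h(G)$ \cite{es} is the least size of a hull set. Computing it is NP-hard \cite{dgkps}, also for bipartite graphs \cite{acgnss}, partial cubes \cite{ak}, and chordal graphs \cite{bdpr}. A prominent special case comes from order theory. The {\it linear extension graph} $G_P$ of a poset $P$ has the linear extensions of $P$ as vertices, two being adjacent if they differ by a swap of two consecutive elements. Its hull number equals the dimension of $P$ \cite{ak}. The dimension is NP-hard to compute \cite{y}, even for height $2$ and dimension $3$ \cite{fmp}, and it is hard to approximate \cite{cln}. These results say nothing about $h(G_P)$, because $G_P$ may be exponentially larger than $P$.

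Albenque and Knauer \cite{ak} compute $h(G_P)$ in time $N^{O(\log N)}$, where $N$ is the order of $G_P$, and they conjecture that the dimension of a poset given with its linear extension graph can be found in polynomial time. Knauer and Nisse \cite{kn} investigate whether the problem might instead be LOGSNP-complete, and leave the conjecture open. For posets with $n$ elements, the conjecture would give an algorithm with running time $2^{O(n\log n)}$, while dynamic programming takes time $2^{O(n^2)}$. We know of no earlier result that speaks even against $2^{O(n)}$.

Our main result is a reduction from 3-SAT with $m$ clauses to the dimension of posets with $m^{1/2+o(1)}$ elements. It shows that the conjecture fails unless 3-SAT can be solved in time $2^{m^{1/2+o(1)}}$. Moreover, neither $N^{O((\log N)^{1-\varepsilon})}$ for the hull number nor $2^{O(n^{2-\varepsilon})}$ for the dimension or the boxicity is achievable for any $\varepsilon>0$, unless 3-SAT can be solved in time $2^{O(m^{\delta})}$ for some $\delta<1$. The refutation is conditional, and it has to be: we show at the end of the paper that the conjecture is true if ${\rm P}={\rm NP}$. We state all consequences as implications and do not use the Exponential Time Hypothesis, whose refutation is announced in a work cited in \cite{kt}. The conjecture would require far more than a running time of $2^{o(m)}$ for 3-SAT, and we are not aware of an algorithm that comes close to $2^{\sqrt{m}}$.

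The proof builds on the scheme of Bessy, Dourado, Penso, and Rautenbach \cite{bdpr}, a variant of which also appears in \cite{ak}. Pairwise disjoint concave sets use up the whole budget of a hull set, and one further concave set per clause forces the hull set to describe a satisfying assignment. In those papers, a vertex of the hull set stores at most one truth value. Here it stores the values of a large group of variables. Shrinking an instance by grouping is known from lower bounds for graph homomorphism \cite{cfg}, rainbow coloring \cite{kls}, and list edge coloring \cite{ks}. To keep the variables of a group from interfering, we use Behrend's sphere argument \cite{beh} as in the constructions of large induced matchings in \cite{rs,ams}. To make that argument applicable, we route the formula through a grid by the method of Bene\v{s} \cite{ben}.

We use the following notation. All posets are finite, logarithms are binary, and $[k]=\{1,\ldots,k\}$. The {\it height} of a poset is the largest size of a chain. A linear order {\it reverses} the pair $(x,y)$ if it puts $y$ before $x$. A {\it realizer} of $P$ is a nonempty set of linear extensions such that every ordered pair of incomparable elements is reversed by one of them, and the {\it dimension} $\dim(P)$ \cite{dm} is the least size of a realizer. For incomparable $x$ and $y$, let $V(x,y)$ be the set of linear extensions that reverse $(x,y)$. These sets are concave in $G_P$, and the hull sets of $G_P$ are exactly the realizers of $P$ \cite{ak}. Since a linear order has no cycle,
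\begin{equation}\label{e1}
V(x,y)\cap V(x',y')=\emptyset\quad\mbox{whenever $x<y'$ and $x'<y$ in $P$.}
\end{equation}
The {\it boxicity} of a graph is the least number of interval graphs on its vertex set whose intersection is the graph. In an instance of 3-SAT, every clause has one, two, or three literals.

\section{Results}

All our lower bounds come from one reduction.

\begin{theorem}\label{theorem1}
Given an instance of 3-SAT with $m$ clauses, one can construct in polynomial time an integer $k$ and a poset $P$ of height $2$ with at most $\sqrt{m}\cdot 2^{O(\sqrt{\log m})}$ elements such that the instance is satisfiable if and only if $\dim(P)\leq k$.
\end{theorem}
\begin{proof}
Let ${\cal C}_0$ be the instance, where $m\geq 2$. Let $D$ be the least integer with $D\geq 2$ and $2^{2D^2}\geq m$, and let
$$q=2^D\quad\mbox{and}\quad \ell=(4D+1)q^3+1.$$
Then $D=O(\sqrt{\log m})$, $q^{2D}\geq m$, and $q^D\leq 4^D\sqrt{m}$. It therefore suffices to construct a poset with at most $q^D2^{O(D)}$ elements. We first pass to a restricted instance that is laid out in a grid.

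\begin{claim}\label{claim1}
One can construct in polynomial time an instance ${\cal C}$ that is satisfiable if and only if ${\cal C}_0$ is, and a {\rm position} $p(C)\in [q]^{2D}$ for every clause $C$ of ${\cal C}$, such that the following hold.
\begin{itemize}
\item[(i)] Every variable occurs in two or three clauses, once in each, and two distinct clauses have at most one common variable.
\item[(ii)] The positions of two clauses with a common variable differ by at most $1$ in every coordinate.
\item[(iii)] At most $\ell$ clauses have the same position.
\end{itemize}
\end{claim}
\noindent {\it Proof of Claim \ref{claim1}:}
We recall from \cite{ben} that every permutation $\sigma$ of $[q]^K$ can be carried out in $2K-1$ {\it rounds}, each of which is a permutation that alters a single coordinate, namely the coordinates $K,\ldots,2,1,2,\ldots,K$ in turn. This is trivial for $K=1$. For $K>1$, take two copies of $[q]^{K-1}$, and add an edge from $u$ in the first copy to $u'$ in the second for every point $(u,i)$ with $\sigma(u,i)=(u',i')$. This bipartite multigraph is $q$-regular, so by K\H{o}nig's theorem it has a proper edge coloring with colors from $[q]$. If the edge of $(u,i)$ has color $c$, move this point as follows:
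$$(u,i)\to(u,c)\to(u',c)\to(u',i').$$
The first and the last move are permutations that alter only coordinate $K$. The middle move permutes each layer $[q]^{K-1}\times\{c\}$, and takes $2K-3$ rounds by induction. The rounds can be computed in time polynomial in $q^K$.

Give the clauses of ${\cal C}_0$ distinct positions in $[q]^{2D}$, and let $K=2D+1$. Identify the $i$-th literal occurrence of the clause at position $u$ with the point $(u,i)$ of $[q]^K$. Let $\sigma$ permute the occurrences of each variable cyclically and fix all other points.

In every round, an occurrence $o$ moves along an axis-parallel line. Describe this move by a sequence of exactly $q$ points of the line that leads from the old to the new location, and in which consecutive points are equal or adjacent. Concatenating these sequences gives points $w_1(o),\ldots,w_r(o)$, where $r=(2K-1)q$, $w_1(o)=o$, and $w_r(o)=\sigma(o)$. In one round, a given point is used only by the at most $q$ occurrences on its line, and at most $q$ times by each. Hence, it appears at most $(2K-1)q^2$ times in all sequences together.

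For every occurrence $o$, take new variables $z_0(o),\ldots,z_{r-1}(o)$, and write $z_r(o)$ for $z_0(\sigma(o))$. Replace the variable at $o$ by $z_0(o)$, keeping its sign and the position of its clause. For every $i\in[r]$, add the clause $\overline{z_{i-1}(o)}\vee z_i(o)$, and obtain its position from $w_i(o)$ by deleting the last coordinate. Let ${\cal C}$ be the resulting instance.

For each variable of ${\cal C}_0$, the added clauses form a cycle of implications through all its copies, as in \cite{t}. Thus, ${\cal C}$ is satisfiable if and only if ${\cal C}_0$ is. These cycles are disjoint and have length at least $r\geq 3$, and no implication contains two variables of the form $z_0(o)$, which gives (i). The three clauses containing $z_0(o)$ have the same position, and the two clauses containing any other variable come from consecutive points of a sequence, which gives (ii). Finally, a position holds at most $q(2K-1)q^2+1=\ell$ clauses. $\Box$

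\medskip

\noindent From now on, clauses and variables are those of ${\cal C}$. Write $p(C)=(\bx_C,\by_C)$ with $\bx_C,\by_C\in[q]^D$. Give the clauses at each position distinct numbers from $[\ell]$. The {\it type} $\tau(C)$ of a clause $C$ consists of
\begin{itemize}
\item its number,
\item the residues modulo $3$ of the $2D$ coordinates of $p(C)$, and
\item the squared Euclidean norm $\|\bx_C-\by_C\|^2$.
\end{itemize}
There are at most $T=\ell\cdot 9^D\cdot Dq^2=2^{O(D)}$ types. Call two clauses {\it close} if they have a common variable; in particular, every clause is close to itself. We record three properties.
\begin{itemize}
\item[(a)] A clause is determined by its type and its position.
\item[(b)] If $C$ and $C'$ are close, then $p(C')-p(C)$ is determined by $\tau(C)$ and $\tau(C')$.
\item[(c)] Every clause is close to at most one clause of each type. In particular, distinct close clauses have distinct types.
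\end{itemize}
Here, (a) is due to the numbers, (b) follows from (ii) and the residues, and (c) follows from (a) and (b).

Define the {\it color} of a variable $v$ as the set
$$\big\{\big(\tau(C),\bx_C+\by_C\big):\mbox{ $v$ occurs in $C$}\big\}.$$
By (i) and (b), a color is determined by at most three types and one vector from $[2q]^D$. Hence, there are at most $T^3(2q)^D=q^D2^{O(D)}$ colors. For every clause $C$, let
$$a_C=(\tau(C),\bx_C)\quad\mbox{and}\quad b_C=(\tau(C),\by_C).$$
Let $A$ be the set of all $a_C$ and let $B$ be the set of all $b_C$, where we regard $A$ and $B$ as disjoint. Different clauses may share these elements, and $|A|,|B|\leq Tq^D$. The next claim shows that this sharing is harmless within one color.

\begin{claim}\label{claim2}
Let $v$ and $v'$ be variables of the same color that occur in the clauses $C$ and $C'$, respectively. If $E$ and $E'$ are close clauses with $a_E=a_C$ and $b_{E'}=b_{C'}$, then $E=C$, $E'=C'$, and $v=v'$.
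\end{claim}
\noindent {\it Proof of Claim \ref{claim2}:}
Since the colors agree, $v'$ occurs in a clause $F$ with
$$\tau(F)=\tau(C)\quad\mbox{and}\quad \bx_F+\by_F=\bx_C+\by_C.$$
The clauses $F$ and $C'$ are close, $\tau(E)=\tau(F)$, and $\tau(E')=\tau(C')$. Thus, (b) yields $\by_{E'}-\by_E=\by_{C'}-\by_F$. As $\by_{E'}=\by_{C'}$, we get $\by_E=\by_F$. Together with $\bx_E=\bx_C$, this implies
$$\bx_E-\by_E=\bx_C-\by_F=\frac{(\bx_C-\by_C)+(\bx_F-\by_F)}{2}.$$
The clauses $E$, $C$, and $F$ have the same type, so the vectors $\bx_E-\by_E$, $\bx_C-\by_C$, and $\bx_F-\by_F$ have the same norm. A sphere does not contain the midpoint of two distinct points on it, and hence $\bx_C-\by_C=\bx_F-\by_F$. It follows that $p(C)=p(F)=p(E)$, and (a) gives $C=F=E$.

Now $E'$ and $C'$ have the same type and are both close to $C$, so $E'=C'$ by (c). Furthermore, $C$ contains both $v$ and $v'$. By (i), the variable $v$ occurs in a second clause $H$. The variable $v'$ occurs in some clause of type $\tau(H)$. That clause is close to $C$, and thus equals $H$ by (c). Since $C$ and $H$ have only one common variable, $v=v'$. $\Box$

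\medskip

\noindent A {\it clause pair} is a pair $(a_C,b_C)$. A {\it conflict pair} is a pair $(a_C,b_{C'})$ such that some variable occurs in $C$ and $C'$ with opposite signs. By (c), the two entries of a conflict pair have distinct types, so no pair is of both kinds.

Let $k$ be $2+|A|$ plus the number of colors. For $t\in[k]$, we define sets $A_t\subseteq A$ and $B_t\subseteq B$.
\begin{itemize}
\item Let $A_1=B_1=A_2=B_2=\emptyset$.
\item Every $a\in A$ receives its own index $t$. Let $A_t=\{a\}$, and let $B_t$ be the set of all $b\in B$ such that $(a,b)$ is neither a clause pair nor a conflict pair.
\item Every color receives its own index $t$. Let $A_t$ and $B_t$ consist of the elements $a_C$ and $b_C$, respectively, for all clauses $C$ that contain a variable of this color.
\end{itemize}
Let $t(v)$ denote the index of the color of the variable $v$.

The poset $P$ has the ground set $X\cup Y$, where
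$$X=A\cup\{\alpha_t,\alpha'_t:t\in[k]\}\quad\mbox{and}\quad Y=B\cup\{\beta_t,\beta'_t:t\in[k]\},$$
and exactly the following strict relations.
\begin{itemize}
\item $a<b$ for every conflict pair $(a,b)$.
\item $a<\beta_t$ and $\alpha_t<b$ for all $t\in[k]$, $a\in A\setminus A_t$, and $b\in B$.
\item $a<\beta'_t$ and $\alpha'_t<b$ for all $t\in[k]$, $a\in A$, and $b\in B\setminus B_t$.
\item $\alpha_t<\beta'_t$ for all $t\in[k]$.
\item Each of $\alpha_s,\alpha'_s$ is less than each of $\beta_t,\beta'_t$ for all distinct $s,t\in[k]$.
\end{itemize}
In the second and third item, each of the two relations is imposed for all values of the elements that appear in it. All relations lead from $X$ to $Y$, so $P$ is a poset of height $2$. It has $|A|+|B|+4k\leq q^D2^{O(D)}$ elements, and the construction takes polynomial time. The incomparable pairs in $X\times Y$ are the pairs in $A\times B$ that are not conflict pairs and, for every $t\in[k]$, the pairs
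\begin{equation}\label{e2}
(\alpha_t,\beta_t),\quad(\alpha'_t,\beta_t),\quad(\alpha'_t,\beta'_t),\quad(a,\beta_t)\mbox{ for }a\in A_t,\quad(\alpha'_t,b)\mbox{ for }b\in B_t.
\end{equation}

\medskip

\noindent Suppose first that ${\cal C}$ has a satisfying assignment. For every $t\in[k]$, we choose a linear order $M_t$ of $A_t\cup B_t$ that reverses no conflict pair. The orders $M_1$ and $M_2$ are empty. If $t$ is the index of $a\in A$, then $M_t$ lists $B_t$ and then $a$.

Let $t$ be the index of a color. For a variable $v$ of this color, let ${\cal T}_v$ and ${\cal F}_v$ be the sets of clauses that contain the true and the false literal of $v$, respectively. The {\it block} of $v$ lists the four sets
$$\{a_C:C\in{\cal F}_v\},\quad\{b_C:C\in{\cal T}_v\},\quad\{a_C:C\in{\cal T}_v\},\quad\{b_C:C\in{\cal F}_v\}$$
one after the other, and $M_t$ is a concatenation of the blocks of all variables of the color. Let $v$ and $v'$ be such variables, occurring in $C$ and $C'$, respectively. If $a_C=a_{C'}$ or $b_C=b_{C'}$, then Claim \ref{claim2}, applied with $E=E'=C'$ or $E=E'=C$, respectively, gives $C=C'$ and $v=v'$. Hence, $M_t$ lists every element exactly once. If $(a_C,b_{C'})$ is a conflict pair, then Claim \ref{claim2} shows that $v=v'$, and that some variable has opposite signs in $C$ and $C'$ themselves. By (i), this variable is $v$. Thus, one of $C$ and $C'$ lies in ${\cal T}_v$ and the other in ${\cal F}_v$, and in both cases $a_C$ precedes $b_{C'}$.

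For $t\in[k]$, let $L_t$ be a linear order of the form
$$X\setminus(A_t\cup\{\alpha_t,\alpha'_t\}),\quad\beta_t,\quad\alpha_t,\quad M_t,\quad\beta'_t,\quad\alpha'_t,\quad Y\setminus(B_t\cup\{\beta_t,\beta'_t\}),$$
where the first and the last set may be ordered arbitrarily. The pairs in $X\times Y$ that $L_t$ reverses are those in (\ref{e2}) and those reversed by $M_t$. All of them are incomparable, so $L_t$ is a linear extension of $P$. A clause pair $(a_C,b_C)$ is reversed by $L_{t(v)}$, where $v$ is a variable with $C\in{\cal T}_v$. Every other incomparable pair $(a,b)$ in $A\times B$ is reversed by $L_t$, where $t$ is the index of $a$. Altogether, every incomparable pair in $X\times Y$ is reversed.

Choose $L_1$ such that its restrictions to $X$ and $Y$ have the form
$$\alpha'_2,\alpha_2,\ldots,\alpha_1,\alpha'_1\quad\mbox{and}\quad\beta_1,\beta'_1,\ldots,\beta'_2,\beta_2,$$
and choose $L_2$ such that it induces the opposite orders on $X$ and on $Y$. Both choices agree with the prescribed form. Now every pair of distinct elements in $X\times X$ or $Y\times Y$ is reversed by $L_1$ or $L_2$. So is every pair in $Y\times X$, because no pair in $X\times Y$ is reversed by both $L_1$ and $L_2$. Hence, $\{L_1,\ldots,L_k\}$ is a realizer, and $\dim(P)\leq k$.

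\medskip

\noindent Conversely, let $S$ be a realizer of $P$ with $|S|\leq k$. We use only that $S$ meets $V(x,y)$ for every incomparable pair $(x,y)$ in $X\times Y$.

\begin{claim}\label{claim3}
The elements of $S$ can be named $L_1,\ldots,L_k$ such that, for every $t\in[k]$, all pairs in $A\times B$ that are reversed by $L_t$ belong to $A_t\times B_t$.
\end{claim}
\noindent {\it Proof of Claim \ref{claim3}:}
By (\ref{e1}), the $k$ concave sets $V(\alpha_t,\beta_t)$ are pairwise disjoint. Therefore, $S$ consists of exactly one element $L_t$ from each of them. Again by (\ref{e1}), the set $V(\alpha'_t,\beta'_t)$ is disjoint from $V(\alpha_s,\beta_s)$ for $s\neq t$, so it contains $L_t$. Let $(a,b)\in A\times B$. If $a\notin A_t$, then $a,\beta_t,\alpha_t,b$ appear in this order in $L_t$. If $b\notin B_t$, then $a,\beta'_t,\alpha'_t,b$ appear in this order in $L_t$. $\Box$

\begin{claim}\label{claim4}
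For every clause $C$, there is a variable $v$ of $C$ with $L_{t(v)}\in V(a_C,b_C)$.
\end{claim}
\noindent {\it Proof of Claim \ref{claim4}:}
The elements $a_C$ and $b_C$ are incomparable, so some $L_t$ lies in $V(a_C,b_C)$. By Claim \ref{claim3}, the set $A_t\times B_t$ contains the clause pair $(a_C,b_C)$, which is possible only if $t$ is the index of a color. Thus, $a_C=a_F$ and $b_C=b_{F'}$ for clauses $F$ and $F'$ containing variables $v$ and $v'$, respectively, with $t(v)=t(v')=t$. Claim \ref{claim2} gives $F=C$. $\Box$

\medskip

\noindent Make a variable $v$ true if and only if $L_{t(v)}\in V(a_{C'},b_{C'})$ for some clause $C'$ that contains the positive literal $v$. Let $C$ be any clause, and let $v$ be as in Claim \ref{claim4}. If $C$ contains the literal $v$, then $v$ is true. If $C$ contains $\bar{v}$, then $a_C<b_{C'}$ and $a_{C'}<b_C$ for every clause $C'$ that contains the literal $v$, and (\ref{e1}) implies that $v$ is false. In both cases, $C$ is satisfied.
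\end{proof}

\begin{corollary}\label{corollary1}
Let $\gamma\geq 0$ be a constant. Each of the following statements implies that 3-SAT with $m$ clauses can be solved in time $2^{m^{(1+\gamma)/2+o(1)}}$.
\begin{itemize}
\item[(i)] Given a poset $P$ and its linear extension graph of order $N$, the hull number $h(G_P)$ can be computed in time $N^{O((\log N)^{\gamma})}|P|^{O(1)}$.
\item[(ii)] The dimension of posets of height $2$ with $n$ elements can be computed in time $2^{O(n^{1+\gamma})}$.
\item[(iii)] The boxicity of graphs of order $n$ can be computed in time $2^{O(n^{1+\gamma})}$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $P$ and $k$ be as in the proof of Theorem \ref{theorem1}, and let $n=|P|\leq m^{1/2+o(1)}$. For (ii), there is nothing more to show. For (i), we construct $G_P$ in time $2^{O(n\log n)}$ by trying all permutations. Since $N\leq n!$, we obtain $h(G_P)=\dim(P)$ in time $2^{O((n\log n)^{1+\gamma})}$.

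For (iii), we use a correspondence that goes back to Yannakakis \cite{y}. Let $G$ be the graph on $X\cup Y$ whose non-edges are the incomparable pairs in $X\times Y$. Given a linear extension that puts each element $z$ at place $\pi(z)$, the intervals $[\pi(x),n]$ for $x\in X$ and $[1,\pi(y)]$ for $y\in Y$ define an interval supergraph of $G$ whose non-edges are the reversed pairs in $X\times Y$. Conversely, consider an interval supergraph of $G$. The intervals of $X$ share a point $\xi$, those of $Y$ share a point $\eta$, and we may assume $\eta\leq\xi$. Sort $X\cup Y$ using left endpoints for $X$ and right endpoints for $Y$, with $X$ first in case of ties. This gives a linear extension of $P$ that reverses all non-edges of the supergraph. Hence, the boxicity of $G$ is the least number of linear extensions that reverse all incomparable pairs in $X\times Y$. By the proof of Theorem \ref{theorem1}, this number is at most $k$ if and only if the instance is satisfiable.
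\end{proof}

\noindent The conjecture of Albenque and Knauer is statement (i) for $\gamma=0$. For $\gamma=1$, all three statements are true. For (i), this is shown in \cite{ak}. For (ii) and (iii), one has to cover at most $n^2$ pairs using $2^{O(n\log n)}$ candidate linear extensions or interval supergraphs, which dynamic programming over sets of pairs does in time $2^{O(n^2)}$.

We finish by explaining why an assumption on 3-SAT cannot be avoided.

\begin{proposition}\label{proposition1}
If 3-SAT with $m$ clauses can be solved in time $2^{O(m^{\delta})}$ for some $\delta<1/3$, in particular if ${\rm P}={\rm NP}$, then the conjecture of Albenque and Knauer is true.
\end{proposition}
\begin{proof}
Let $P$ be a poset with $N\geq 2$ linear extensions, and let $Z$ be a largest chain. Repeatedly removing all minimal elements partitions $P$ into antichains $U_1,\ldots,U_{|Z|}$. Ordering each of them arbitrarily gives the well-known bound
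$$N\geq\prod_i|U_i|!\geq 2^{|P|-|Z|}.$$
Let the subposet $Q$ contain every $x\notin Z$ together with the least and the greatest element of $Z$ that are incomparable to $x$. Then $n=|Q|\leq 3\log N$.

Take a realizer of $Q$, and extend each of its members to a linear extension of $P$. If $x\notin Z$ and $z\in Z$ are incomparable, then $z^-\leq z\leq z^+$ for elements $z^-,z^+\in Q$ that are incomparable to $x$. An extension that puts $x$ before $z^-$ also puts $x$ before $z$, and one that puts $z^+$ before $x$ also puts $z$ before $x$. All other incomparable pairs lie within $Q$. Hence, $\dim(P)=\dim(Q)$.

For $k\leq n$, we have $\dim(Q)\leq k$ if and only if $Q$ embeds into $[n]^k$ with the product order. With coordinates written in binary, an embedding can be verified by a circuit of size $O(n^3\log n)$, which translates into an instance of 3-SAT with $O(n^3\log n)$ clauses. By assumption, these instances can be solved for all $k\leq n$ in time $2^{O(n)}=N^{O(1)}$.
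\end{proof}

\noindent Thus, if $\delta^*$ is the infimum of all $\delta$ such that 3-SAT can be solved in time $2^{O(m^{\delta})}$, then the conjecture is false if $\delta^*>1/2$ and true if $\delta^*<1/3$. Our arguments do not decide the range in between.

\end{document}
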